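\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z_2}
\newcommand{\G}{\widetilde G}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\crk}{\operatorname{charrank}}
\newcommand{\cupl}{\operatorname{cup}}

\title[Power sums and the characteristic rank]
{Power sums and the characteristic rank in oriented Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 57R20, secondary 55R25}
\keywords{Characteristic rank, Grassmann manifold, power sum, cup-length.}

\begin{document}

\begin{abstract}
We give a short proof of Korba\v s's theorem on the characteristic rank of the canonical
bundle over the Grassmann manifold $\G_{n,k}$ of oriented $k$-planes in $\mathbb R^n$. For
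$k=3$ and $k=4$, Newton's formula turns the problem into one about sums of powers of linear
forms, which a comparison of degrees solves for all $n$ at once. In particular, we also
recover the exact values found later by Petrovi\'c, Prvulovi\'c and Radovanovi\'c. In a second
part we derive Korba\v s's results on the $\Z$-cup-length, including
$\cupl(\G_{2^t,3})=2^t-3$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\alpha$ be a real vector bundle over a connected finite $CW$-complex $X$. Its
\emph{characteristic rank} $\crk(\alpha)$ is the largest $r\le\dim X$ for which the
Stiefel-Whitney classes of $\alpha$ generate $H^*(X)$ in all degrees up to $r$ (see
\cite{NT}); cohomology always has coefficients in $\Z$. For a closed connected smooth manifold
$M$ one puts $\crk(M)=\crk(TM)$, following \cite{K10}.

Throughout, $3\le k\le n-k$. We write $G_{n,k}$ and $\G_{n,k}$ for the manifolds of unoriented
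and of oriented $k$-planes in $\mathbb R^n$, and $\gamma$ and $\tg=\tg_{n,k}$ for their
canonical bundles. Let $R=\Z[w_1,\dots,w_k]$, with $\deg w_i=i$, and let $\bar w_i$ be the part
of degree $i$ of $(1+w_1+\dots+w_k)^{-1}$. By Borel \cite{B}, sending $w_i$ to $w_i(\gamma)$
gives an isomorphism
\begin{equation}\label{borel}
R/(\bar w_{n-k+1},\dots,\bar w_n)\cong H^*(G_{n,k}).
\end{equation}
We denote by $g_i$ the image of $\bar w_i$ in $S=R/(w_1)=\Z[w_2,\dots,w_k]$, so that
\begin{equation}\label{g}
\sum_{i\ge0}g_iz^i=\frac1{1+w_2z^2+\dots+w_kz^k}.
\end{equation}

Korba\v s \cite{K15} bounded $\crk(\tg_{n,k})$ from below and computed it for $k=3,4$ when
$2^t-3\le n\le 2^t$. His proof finds by an induction which $g_i$ vanish, and then goes through
these values of $n$ one after another. The remaining values were determined for $k=3$ by
Petrovi\'c, Prvulovi\'c and Radovanovi\'c \cite{PPR}, and for $k=4$, with Gr\"obner bases, by
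Prvulovi\'c and Radovanovi\'c \cite[Theorem 6.6]{PR}. Matszangosz and Wendt \cite{MW} placed
the problem in the framework of Koszul homology, and described all linear relations among
$g_{n-2},g_{n-1},g_n$ for $k=3$.

In Section \ref{sec:rank} we prove Korba\v s's theorem anew. The passage to relations among
the $g_i$ (Lemma \ref{lem}) is the low-degree part of the description in \cite{MW}; in the
lowest degrees it is already in \cite{K15}. Our contribution is the way the first relation is
found. For $k=3,4$, the polynomial $w_3g_i$ is a power sum of $k$ linear forms with sum zero,
a fact that we have not seen used for this problem. It makes recurrences for the $g_i$,
Gr\"obner bases and the separate treatment of special $n$ unnecessary. It leads instead to
relations among powers of some variables and of their sum. Studying such relations by means of
the Frobenius map is a familiar idea from work on the weak Lefschetz property; see
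\cite{KV,V}. No result of those papers is needed here. Section \ref{sec:cup} gives the
application to the cup-length.

\section{On the characteristic rank of $\tg_{n,k}$}\label{sec:rank}

The following is the theorem to be proved.

\begin{theorem}[Korba\v s {\cite[Theorem 2.1]{K15}}]\label{main}
Let $3\le k\le n-k$ and $2^{t-1}<n\le2^t$. Then
\begin{enumerate}
\item $\crk(\tg_{n,3})\begin{cases}
=n-2&\text{if }n=2^t,\\
=n-5+i&\text{if }n=2^t-i,\ 1\le i\le3,\\
\ge n-2&\text{otherwise;}\end{cases}$
\item $\crk(\tg_{n,4})\begin{cases}
=n-5+i&\text{if }n=2^t-i,\ 0\le i\le3,\\
\ge n-3&\text{otherwise;}\end{cases}$
\item $\crk(\tg_{n,k})\ge n-k+1$ for $k\ge5$.
\end{enumerate}
For odd $n$, the same statements hold for $\crk(\G_{n,k})$.
\end{theorem}

We prepare the proof in two steps. The double covering $p\colon\G_{n,k}\to G_{n,k}$ satisfies
$p^*\gamma=\tg$. By \eqref{borel}, the image of $p^*$ is therefore the subalgebra generated by
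the classes $\widetilde w_i=w_i(\tg)$, and we have to find the first degree in which $p^*$ is
not onto. By a \emph{relation of degree $j$} we mean an equality
\begin{equation}\label{rel}
c_0g_{n-k+1}+c_1g_{n-k+2}+\dots+c_{k-1}g_n=0,
\end{equation}
where $c_l\in S$ is homogeneous of degree $j-(n-k+1+l)$ and not all $c_l$ are zero.

\begin{lemma}\label{lem}
Let $j\le2(n-k)+2$. Then $p^*$ is onto in degree $j-1$ if and only if there is no relation of
degree $j$.
\end{lemma}

\begin{proof}
The Gysin sequence \cite[Corollary 12.3]{MS} shows that $p^*$ is onto in degree $j-1$ exactly
when $w_1\colon H^{j-1}(G_{n,k})\to H^j(G_{n,k})$ is injective.

Let $F$ be the free graded $R$-module on $k$ generators of degrees $n-k+1,\dots,n$, and map
these to $\bar w_{n-k+1},\dots,\bar w_n\in R$. Recall that $k$ homogeneous polynomials of
positive degree in $k$ variables with finite-dimensional quotient form a regular sequence, and
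that the syzygies of a regular sequence are generated by the Koszul syzygies
\cite[\S\S16--17]{M}. Here the latter have degree at least $2(n-k)+3$. Thus
\[
0\longrightarrow F\longrightarrow R\longrightarrow H^*(G_{n,k})\longrightarrow0
\]
is exact in degrees $\le j$. Since $w_1$ acts injectively on $R$, the snake lemma identifies
the kernel of $w_1$ on $H^{j-1}(G_{n,k})$ with the kernel of $F/w_1F\to S$ in degree $j$. The
nonzero elements of this last kernel are the relations of degree $j$.
\end{proof}

The second step is a single formula which covers $k=3$ and $k=4$.

\begin{proposition}\label{prop}
Let $k\in\{3,4\}$, put $N=n-k+4$, and let $q$ be the power of $2$ with $q<N\le2q$. Then
\[
\crk(\tg_{n,k})=D-5,\qquad\text{where }D=\min\{2q,\ q+k(N-q)\}.
\]
\end{proposition}

\begin{proof}
In $P=\Z[x_1,\dots,x_{k-1}]$ put $x_k=x_1+\dots+x_{k-1}$, and identify $w_i$ with the $i$th
elementary symmetric function of $x_1,\dots,x_k$. This embeds $S$ in $P$, because a symmetric
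polynomial in $k$ independent variables that is divisible by their sum has a symmetric
quotient. The $x_r$ are $k$ distinct nonzero linear forms, and they are the roots of
$f(z)=z^k+w_2z^{k-2}+\dots+w_k$.

Take the logarithmic derivative of $\prod_r(1+x_rz)=1+w_2z^2+\dots+w_kz^k$. As $k\le4$, the
derivative of the right-hand side is $w_3z^2$, so
\[
\sum_{r=1}^k\frac{x_r}{1+x_rz}=\frac{w_3z^2}{1+w_2z^2+\dots+w_kz^k}.
\]
Comparing with \eqref{g}, we obtain Newton's formula in the form
\begin{equation}\label{newton}
w_3g_i=x_1^{i+3}+\dots+x_k^{i+3}.
\end{equation}
Hence, with $c(z)=c_0+c_1z+\dots+c_{k-1}z^{k-1}$, equation \eqref{rel} is equivalent to
\begin{equation}\label{sum}
x_1^Nc(x_1)+\dots+x_k^Nc(x_k)=0.
\end{equation}
Such a polynomial $c$ is nonzero if and only if some $c(x_r)$ is nonzero. Moreover, any
$c\in S[z]$ can be reduced modulo $f$ without changing the $c(x_r)$. Giving $z$ degree $1$, we
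conclude that a relation of degree $d-3$ exists if and only if \eqref{sum} has a homogeneous
solution $c\in S[z]$ whose terms $x_r^Nc(x_r)$ have degree $d$ and are not all zero. We show
that the least such $d$ is $D$.

\underline{The degree $D$ occurs}. The polynomials
\[
c=z^{2q-N}\qquad\text{and}\qquad c=\Bigl(\frac{f(z)+w_k}{z}\Bigr)^{N-q}
\]
give the terms $x_r^{2q}$ and $w_k^{N-q}x_r^q$, of degrees $2q$ and $q+k(N-q)$. In both cases
the terms add up to zero, since $x_1^q+\dots+x_k^q=(x_1+\dots+x_k)^q=0$.

\underline{No smaller degree occurs}. Take a solution with $d<2q$, and write
$x_r^Nc(x_r)=x_r^qb_r$, where $b_r=x_r^{N-q}c(x_r)$ has degree $d-q<q$. Substituting
$x_k^q=x_1^q+\dots+x_{k-1}^q$ in \eqref{sum}, we get
\[
x_1^q(b_1+b_k)+\dots+x_{k-1}^q(b_{k-1}+b_k)=0.
\]
In every monomial of the $r$th summand, $x_r$ is the only variable with exponent at least $q$.
So different summands cannot cancel, and $b_1=\dots=b_k$. This common value is nonzero and is
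divisible by each of the pairwise coprime polynomials $x_r^{N-q}$. Therefore
$d-q\ge k(N-q)$.

The first relation thus has degree $D-3$. This is within the range of Lemma \ref{lem}: if
$N\ge q+2$, then $D-3\le2q-3\le2(n-k)+1$, and if $N=q+1$, then $D-3\le q+k-3=n\le2(n-k)$.
Hence $p^*$ first fails to be onto in degree $D-4$.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{main}]
\underline{Parts (1) and (2)}. Proposition \ref{prop} can be written as
\[
\crk(\tg_{n,k})=\min\{2q-5,\ n-2+(k-1)(N-q-1)\}.
\]
For $(n,k)=(2^t,3)$ we have $q=n=N-1$, and the minimum is $n-2$. In all other cases $2q=2^t$.
With $n=2^t-i$, the first entry is then $n-5+i$, while the second is at least $n-2$. So the
minimum equals $n-5+i$ if $i\le3$, and is at least $n-2$ otherwise.

\underline{Part (3)}. Write any $i\ge2$ as $i=4a+j$ with $a\ge0$ and $2\le j\le5$. The monomial
$w_2^{2a}w_j$ has coefficient $1$ or $2a+1$ in $\sum_m(w_2+\dots+w_k)^m$, so $g_i\ne0$. Since
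$S$ is zero in degree $1$, a relation of degree at most $n-k+2$ would say that $g_{n-k+1}=0$
or $g_{n-k+2}=0$. Hence there is none, and Lemma \ref{lem} gives the claim.

\underline{The case of odd $n$}. The tangent bundle $T=\mathrm{Hom}(\tg,\tg^\perp)$ of
$\G_{n,k}$ satisfies $T\oplus(\tg\otimes\tg)\cong n\tg$. If $y_1,\dots,y_k$ are the
Stiefel-Whitney roots of $\tg$, then $w(\tg\otimes\tg)=u^2$, where
$u=\prod_{r<s}(1+y_r+y_s)$ is a polynomial in the $\widetilde w_i$. Consequently
\[
w(T)=w(\tg)\,\bigl(w(\tg)^{(n-1)/2}u^{-1}\bigr)^2,
\]
and $w_i(T)$ differs from $\widetilde w_i$ by a polynomial in the $\widetilde w_j$ with $j<i$.
The Stiefel-Whitney classes of $T$ and of $\tg$ therefore generate the same subalgebra.
\end{proof}

\begin{remark}
For $k=3,4$, formula \eqref{newton} also explains two known facts, neither of which was used
above. First, $g_i=0$ exactly when $i+3$ is a power of $2$ \cite[Lemma 2.3]{K15}, because this
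is the condition for $(x+y)^{i+3}=x^{i+3}+y^{i+3}$. Second, squaring \eqref{newton} gives the
identity $g_{2i+3}=w_3g_i^2$ of \cite{CP,CJP}.
\end{remark}

\section{On the cup-length of $\G_{n,k}$}\label{sec:cup}

Let $\cupl(X)$ denote the largest number of classes of positive degree in $H^*(X)$ whose
product is nonzero. Theorem \ref{main} and formula \eqref{newton} also yield the second
theorem of \cite{K15}, whose first assertion is a case of a conjecture of Fukaya \cite{F}.

\begin{theorem}[Korba\v s {\cite[Theorem 3.1]{K15}}]
Let $3\le k\le n-k$ and $2^{t-1}<n\le2^t$. Then
\begin{enumerate}
\item $\cupl(\G_{n,3})\begin{cases}
=n-3&\text{if }n=2^t,\\
\le(2n-3-i)/2&\text{if }n=2^t-i,\ i\in\{2,3\},\\
\le n-3&\text{if }n\le2^t-4;\end{cases}$
\item $\cupl(\G_{n,4})\begin{cases}
\le(3n-10-i)/2&\text{if }n=2^t-i,\ 0\le i\le3,\\
\le(3n-12)/2&\text{otherwise;}\end{cases}$
\item $\cupl(\G_{n,k})\le(k-1)(n-k)/2$ for $k\ge5$.
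\end{enumerate}
\end{theorem}

\begin{proof}
For the upper bounds we repeat the argument of \cite{K10,NT}. Let $\rho$ be the value or lower
bound given in Theorem \ref{main}. By Poincar\'e duality, a longest nonzero product lies in the
top degree $k(n-k)$. There $p^*$ vanishes, since $p$ is a double covering. So some factor lies
outside the image of $p^*$ and has degree at least $\rho+1$. The other factors have degree at
least $2$, because $H^1(\G_{n,k})$ is generated by $\widetilde w_1=0$. Hence
\[
\cupl(\G_{n,k})\le1+\frac{k(n-k)-\rho-1}2,
\]
which gives all the stated upper bounds.

Now let $k=3$ and $n=2^t\ge8$. As $2(n-4)<\dim\G_{n,3}$, Poincar\'e duality reduces the lower
bound to $\widetilde w_2^{\,n-4}\ne0$, which is known from \cite{K10} and can be seen as
follows. By \eqref{borel} and the Gysin sequence, $\widetilde w_2^{\,n-4}=0$ would mean that
$w_2^{n-4}\in(g_{n-2},g_{n-1},g_n)$. By \eqref{newton} and $x_3^n=x_1^n+x_2^n$, the polynomial
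\[
w_3w_2^{n-4}=(x_1^2x_2+x_1x_2^2)(x_1^2+x_1x_2+x_2^2)^{n-4}
\]
would then lie in the ideal $(x_1^n,x_2^n)$ of $P$. The second factor is symmetric and takes
the value $1$ at $(1,1)$, so it contains the monomial $(x_1x_2)^{n-4}$. It is also a fourth
power, so all its exponents are multiples of $4$. The product therefore contains
$x_1^{n-2}x_2^{n-3}$, a contradiction.
\end{proof}

\end{document}
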